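\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The spectrum of perfect additive complements]
{The Lagrange-like spectrum of perfect additive complements: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{additive complements, Lagrange spectrum, substitution, exact overlap}
\subjclass[2020]{Primary 11B34, Secondary 11J06}

\begin{abstract}
The Lagrange-like spectrum $\mathfrak L$ consists of the values of $\limsup A(x)B(x)/x$ taken by perfect additive complements $A,B$. B\'ar\'any, Fang and S\'andor proved that $\mathfrak L$ is closed, determined it up to its smallest accumulation point, and showed that it contains $[\frac74,2]$, has gaps arbitrarily close to $\frac{12}7$ from below, and has measure zero below $\frac{17}{10}$. We give a short, self-contained proof of all these statements. It shows moreover that $\mathfrak L$ has measure zero below $\frac{12}7$.
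\end{abstract}

\maketitle

\section{\bf Introduction}

Write $\ZZ_{\ge m}$ for the set of integers $n\ge m$. Infinite sets $A,B\subseteq\ZZ_{\ge0}$ are \emph{perfect additive complements} if each $n\in\ZZ_{\ge0}$ has exactly one representation $n=a+b$ with $a\in A$ and $b\in B$. Let $A(x)$ and $B(x)$ count their elements in $[0,x]$. All such pairs come from mixed radix expansions.

\begin{theoremA}\cite[Theorem 1.1]{FS}
Up to order, the perfect additive complements are exactly the following pairs. Choose $m_1,m_2,\ldots\in\ZZ_{\ge2}$ and expand each non-negative integer as $\sum_{i\ge0}\epsilon_im_1\cdots m_i$ with digits $0\le\epsilon_i<m_{i+1}$. Let $A$ consist of the integers with $\epsilon_i=0$ for all odd $i$, and $B$ of those with $\epsilon_i=0$ for all even $i$.
\end{theoremA}

\begin{theoremB}\cite[Lemma 2.1]{Ma}
The pair in Theorem A satisfies
$$
\limsup_{x\to\infty}\frac{A(x)B(x)}x=\limsup_{k\to\infty}\frac2{1+D_k},
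\quad\text{where}\quad
D_k=\sum_{j=1}^k\frac{(-1)^{k-j}}{m_jm_{j+1}\cdots m_k}.
$$
\end{theoremB}

These two theorems, which our proofs do not use, are the reason for studying the \emph{Lagrange-like spectrum}
$$
\mathfrak L=\left\{\limsup_{k\to\infty}\frac2{1+D_k}:\ m_1,m_2,\ldots\in\ZZ_{\ge2}\right\}.
$$
In 2011, Chen and Fang \cite{CF} found the elements $\frac{2a+2}{a+2}$, $a\in\ZZ_{\ge2}$. In 2022, Ma \cite{Ma} showed that $\mathfrak L$ contains $2$ and an irrational number, and Fang and S\'andor \cite{FS} proved that $\mathfrak L\subseteq[\frac32,2]$. B\'ar\'any, Fang and S\'andor \cite[Theorem 1.1]{BFS} then obtained the theorem below, with the smaller number $\frac{17}{10}$ in place of $\frac{12}7$ in its last part. Recently, van Doorn, Liu and Tang \cite{DLT} gave a short proof of one consequence, namely $\mathfrak L\cap(\frac32,\frac85)=\emptyset$. Our aim is a short proof of the whole theorem.

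\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}
\item\label{it:closed} $\mathfrak L$ is a closed subset of $[\frac32,2]$.
\item\label{it:discrete} $\mathfrak L$ has a smallest accumulation point $\gamma_0$, and $\mathfrak L\cap[\frac32,\gamma_0)$ consists of an explicit infinite sequence $\gamma_1<\gamma_2<\cdots$.
\item\label{it:ray} $\mathfrak L$ contains $[\frac74,2]$, but no interval $[\frac{12}7-\delta,2]$ with $\delta>0$.
\item\label{it:null} $\mathfrak L\cap[\frac32,\frac{12}7]$ has Lebesgue measure zero.
\end{enumerate}
\end{theorem}

The numbers $\gamma_n$ are defined in Section~\ref{sec:prelim}. One has
$$
\gamma_1=\frac32,\quad\gamma_2=\frac85,\quad\gamma_3=\frac{13}8,\quad\gamma_4=\frac{109}{67},\qquad\gamma_0=1.6268828\ldots.
$$

The main new step concerns part \eqref{it:null} and the second half of \eqref{it:ray}. In \cite{BFS} they have separate proofs, one by a system of $55$ contractions and the other by a case analysis of digit patterns. We obtain both from four contractions whose ratios add up to exactly $1$ and two of which commute. That such an exact overlap causes a loss of measure is a familiar principle for self-similar sets.

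For part \eqref{it:discrete}, a substitution replaces the nested intervals and the case-by-case comparison of cyclic shifts in \cite{BFS}. The combinatorial fact that we need, Proposition~\ref{prop:words}, is known from other settings. It goes back to Allouche and Cosnard \cite{AC}, and it also governs Cassaigne's spectrum of recurrence quotients \cite{Ca}. We prove it in full, by the desubstitution method that Kaneko and Steiner \cite[Sections 3 and 4.2]{KS} apply to more general orders.

From \cite{BFS} we keep the maps $T_m$, the words $M^{(n)}$, the idea of gluing finite pieces of orbits, and the construction based on the interval $[\frac17,\frac37]$. Here the gluing is done only once, by the standard shadowing argument for contractions. The resulting criterion gives closedness immediately, and it certifies every element of the spectrum that we need. We do not address the problem, posed in \cite{BFS}, of finding the least $c$ with $[c,2]\subseteq\mathfrak L$.

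\section{\bf Preliminaries}\label{sec:prelim}

For $m\in\ZZ_{\ge2}$ put $T_m(x)=\frac{1-x}m$, and for a finite word $u=u_1\ldots u_n$ put $T_u=T_{u_1}\circ\cdots\circ T_{u_n}$. With $D_0=0$ we have $D_k=T_{m_k}(D_{k-1})\in(0,\frac12]$ for $k\ge1$. Thus $\mathfrak L=g(\mathcal L)$, where
$$
g(x)=\frac2{1+x}\quad\text{and}\quad
\mathcal L=\Big\{\liminf_{k\to\infty}D_k:\ m_1,m_2,\ldots\in\ZZ_{\ge2}\Big\}.
$$
Given $(m_k)$, let $\Omega\subseteq[0,\frac12]$ be the set of subsequential limits of $(D_k)$, so that $\liminf D_k=\min\Omega$. All our restrictions on $\mathcal L$ come from the next observation.

\begin{lemma}\label{lem:back}
If $x=\min\Omega>0$, then every $y\in\Omega$ can be written as $y=T_m(z)$ with $z\in\Omega$ and $2\le m\le\frac1x-1$. In particular, $\mathcal L\subseteq[0,\frac13]$.
\end{lemma}

\begin{proof}
The integers $m_k\le1/D_k$ are bounded, so $D_k\to y$ along a subsequence on which $m_k$ has a constant value $m$. Along it, $D_{k-1}=1-mD_k$ tends to $z=1-my$. Hence $z\in\Omega$, $y=T_m(z)$ and $mx\le my=1-z\le1-x$.
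\end{proof}

Let $\Sigma$ be the set of infinite words $w=w_1w_2\ldots$ in the letters $2$ and $3$. The \emph{tails} of $w$ are the words $\sigma^kw=w_{k+1}w_{k+2}\ldots$ for $k\ge0$. Put
\begin{equation}\label{eq:Pi}
\Pi(w)=\sum_{k=1}^\infty\frac{(-1)^{k-1}}{w_1\cdots w_k}=\lim_{k\to\infty}T_{w_1}\circ\cdots\circ T_{w_k}(t_k),
\end{equation}
where $(t_k)$ is any bounded sequence. Then $\Pi(uw)=T_u(\Pi(w))$ for each finite word $u$ in these letters.

Let $\varphi$ act on finite and infinite words letter by letter, according to the rule
$$
\varphi:\quad 2\mapsto3,\qquad3\mapsto322.
$$
The words $M^{(n)}=\varphi^{n-1}(2)$, $n\ge1$, are $2,\ 3,\ 322,\ 32233,\ldots$. From the second one on, each is a proper prefix of the next, so they converge to a word $M=32233\ldots\in\Sigma$ with $\varphi(M)=M$. For $n\ge1$ let
$$
W_n=M^{(n)}M^{(n)}M^{(n)}\ldots=\varphi^{n-1}(222\ldots),\qquad\lambda_n=\Pi(W_n).
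$$
Thus $\lambda_n$ is the fixed point of $T_{M^{(n)}}$, and $\lambda_n$ tends to $\lambda_0:=\Pi(M)$. Set $\gamma_n=g(\lambda_n)$ for $n\ge0$. We shall prove four statements about $\mathcal L$.

\begin{theorem}\label{thm:closed}
$\mathcal L$ is closed.
\end{theorem}

\begin{theorem}\label{thm:ray}
$\mathcal L$ contains $[0,\frac17]$.
\end{theorem}

\begin{theorem}\label{thm:discrete}
We have $\lambda_1>\lambda_2>\cdots$ and $\mathcal L\cap(\lambda_0,\infty)=\{\lambda_n:n\ge1\}$.
\end{theorem}

\begin{theorem}\label{thm:null}
$\mathcal L\cap[\frac16,\frac13]$ has Lebesgue measure zero.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $g$ is a decreasing Lipschitz homeomorphism of $[0,\frac13]$ onto $[\frac32,2]$, with $g(\frac17)=\frac74$ and $g(\frac16)=\frac{12}7$. So the four theorems give, in this order, \eqref{it:closed}, \eqref{it:discrete}, the first half of \eqref{it:ray}, and \eqref{it:null}. By \eqref{it:null}, no interval $[\frac{12}7-\delta,\frac{12}7]$ lies in $\mathfrak L$, which gives the second half of \eqref{it:ray}.
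\end{proof}

\section{\bf Loops and closedness of the spectrum}

An \emph{$\varepsilon$-loop at $x$} is a finite sequence of reals $y_0,\ldots,y_n$, $n\ge1$, such that $y_i=T_{a_i}(y_{i-1})$ for some digits $a_1,\ldots,a_n\in\ZZ_{\ge2}$, and
$$
y_i>x-\varepsilon\ \text{ for all }i,\qquad y_0<x+\varepsilon,\qquad y_n<x+\varepsilon.
$$

\begin{lemma}\label{lem:loop}
A real number $x$ lies in $\mathcal L$ if and only if there is an $\varepsilon$-loop at $x$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
If $x=\liminf D_k$, then $D_k>x-\varepsilon$ for all large $k$ and $D_k<x+\varepsilon$ infinitely often. So a segment of $(D_k)$ is an $\varepsilon$-loop at $x$.

Conversely, choose a $\frac1j$-loop at $x$ for each $j\ge1$. Write these loops one after another, omitting the last term of each. This gives a sequence $z_0,z_1,\ldots$ with $\liminf z_k=x$. Let $m_1,m_2,\ldots$ be all the digits of the loops, in the same order. Then $z_k=T_{m_k}(z_{k-1})$, except for an error of at most $\frac2j$ in passing from the $j$th loop to the next. Hence
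$$
|z_k-D_k|\le\tfrac12|z_{k-1}-D_{k-1}|+o(1).
$$
It follows that $z_k-D_k\to0$, and so $\liminf D_k=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
If $|x-x'|<\varepsilon$, then an $\varepsilon$-loop at $x'$ is a $2\varepsilon$-loop at $x$. So the condition of Lemma~\ref{lem:loop} holds at every point of the closure of $\mathcal L$.
\end{proof}

\section{\bf The upper bound for the Freiman-like constant}

\begin{proof}[Proof of Theorem~\ref{thm:ray}]
Let $I=[\frac17,\frac37]$. Each interval $T_m(I)=[\frac4{7m},\frac6{7m}]$ meets the next one, since $\frac4m\le\frac6{m+1}$ for $m\ge2$. Therefore
$$
T_2(I)\cup T_3(I)\cup T_4(I)=I\quad\text{and}\quad\bigcup_{m\ge2}T_m(I)=\left(0,\tfrac37\right].
$$
Let $0<x\le\frac17$ and $n\ge1$. By these identities, $x\in T_m\circ T_u(I)$ for some $m\ge2$ and $u\in\{2,3,4\}^n$. Starting from $x$, apply in turn $T_3,T_{u_n},\ldots,T_{u_1},T_m$. As $T_3(x)\in[\frac27,\frac13]\subseteq I$, all the intermediate points lie in $I$ and so are at least $x$. The last point lies, like $x$, in the interval $T_m\circ T_u(I)$, which is shorter than $2^{-n}$. We have found a $2^{-n}$-loop at $x$ for every $n$, so $x\in\mathcal L$. Finally, $0\in\mathcal L$ by Theorem~\ref{thm:closed}.
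\end{proof}

\section{\bf The discrete part and the Markov-like constant}

The maps $T_3$ and $T_2$ send $[\frac15,\frac25]$ onto its disjoint subintervals $[\frac15,\frac4{15}]$ and $[\frac3{10},\frac25]$. By \eqref{eq:Pi} it follows that $\Pi(\Sigma)\subseteq[\frac15,\frac25]$ and that $\Pi(3\ldots)<\Pi(2\ldots)$, where the dots stand for arbitrary continuations. Write $v\prec w$ if $\Pi(v)<\Pi(w)$. Each $T_m$ is decreasing, so for a finite word $u$ of length $|u|$,
\begin{equation}\label{eq:order}
u3\ldots\prec u2\ldots\ \text{ if $|u|$ is even},\qquad
u2\ldots\prec u3\ldots\ \text{ if $|u|$ is odd}.
\end{equation}
In particular, $\prec$ is a total order on $\Sigma$. Call $w$ \emph{minimal} if $w\preceq\sigma^kw$ for all $k$.

\begin{lemma}\label{lem:phi}
The map $\varphi\colon\Sigma\to\Sigma$ is strictly increasing, and $\varphi(w)$ is minimal if and only if $w$ is.
\end{lemma}

\begin{proof}
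We have $\varphi(u3\ldots)=\varphi(u)32\ldots$ and $\varphi(u2\ldots)=\varphi(u)33\ldots$. The lengths of $u$ and $\varphi(u)3$ have opposite parity, so the first claim follows from \eqref{eq:order}. The word $\varphi(w)$ begins with $3$, so it is smaller than those of its tails that begin with $2$. Its other tails are exactly the words $\varphi(\sigma^kw)$. Hence the second claim follows from the first.
\end{proof}

\begin{proposition}\label{prop:words}
The minimal words $w\succ M$ are precisely $W_1\succ W_2\succ\cdots$.
\end{proposition}

\begin{proof}
The word $W_1=222\ldots$ is minimal, and $W_1\succ W_2\succ M$ by \eqref{eq:order}. Applying $\varphi^{n-1}$ shows that $W_n$ is minimal and $W_n\succ W_{n+1}\succ M$.

Suppose that $w\succ M$ is minimal and differs from every $W_n$. As $w\ne W_1$, it contains a $3$, and by minimality it begins with $3$. All its tails are greater than $M=3223\ldots$, so by \eqref{eq:order} none of them begins with $323$ or $3222$. Thus every $3$ in $w$ is followed by $3$ or by $223$, which means that $w=\varphi(w')$ for some $w'\in\Sigma$. By Lemma~\ref{lem:phi}, the word $w'$ is again minimal, greater than $M$ and different from every $W_n$. Repeating this, we get $w\in\varphi^n(\Sigma)$ for all $n\ge1$. So $w$ begins with $\varphi^{n-1}(3)=M^{(n+1)}$ for all $n$. Hence $w=M$, a contradiction.
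\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Proposition~\ref{prop:words} gives $\lambda_n>\lambda_{n+1}>\lambda_0$ for $n\ge1$. Since $W_n$ is minimal and has period $p=|M^{(n)}|$, the sequence
$$
\Pi(\sigma^pW_n),\ \Pi(\sigma^{p-1}W_n),\ \ldots,\ \Pi(W_n)
$$
starts and ends at $\lambda_n$ and has no smaller term. It is an $\varepsilon$-loop at $\lambda_n$ for every $\varepsilon>0$, so $\lambda_n\in\mathcal L$.

Conversely, let $x=\min\Omega>\lambda_0$. Then $x>\frac15$, so Lemma~\ref{lem:back} yields points $x_0=x,x_1,x_2,\ldots$ of $\Omega$ and a word $w\in\Sigma$ with $x_{k-1}=T_{w_k}(x_k)$ for all $k\ge1$. By \eqref{eq:Pi}, $x_k=\Pi(\sigma^kw)$. The inequalities $x_k\ge x>\lambda_0$ now say that $w$ is minimal and $w\succ M$. Hence $w=W_n$ and $x=\lambda_n$ for some $n\ge1$.
\end{proof}

\section{\bf Proof of Theorem \ref{thm:null}}

\begin{proof}
Let $E$ be the union of the sets $\Omega\cap[0,\frac13]$ over all sequences $(m_k)$ with $\min\Omega>\frac16$. Then $\mathcal L\cap(\frac16,\frac13]\subseteq E\subseteq(\frac16,\frac13]$. We claim that
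\begin{equation}\label{eq:cover}
E\subseteq\bigcup_{f\in\Phi}f(E),\qquad\text{where }\Phi=\{T_3,\ T_4,\ T_2\circ T_2,\ T_3\circ T_2\}.
\end{equation}
Indeed, let $\min\Omega>\frac16$ and $y\in\Omega\cap[0,\frac13]$. By Lemma~\ref{lem:back}, $y=T_m(z)$ and $z=T_{m'}(z')$ with $z,z'\in\Omega$ and $m,m'\in\{2,3,4\}$.
\begin{itemize}
\item If $z<\frac13$, then $z\in E$, and $m\ne2$ because $T_2(z)>\frac13$.
\item If $z\ge\frac13$, then $m\ne4$ because $T_4(z)\le\frac16$. Also $m'=2$ because $z<\frac1{m'}$. So $z'=1-2z\le\frac13$, and $y=T_m\circ T_2(z')$ with $z'\in E$.
\end{itemize}
This proves \eqref{eq:cover}.

The contraction ratios of the maps in $\Phi$ add up to $\frac13+\frac14+\frac14+\frac16=1$. Using \eqref{eq:cover} twice, we cover $E$ by its images under the $16$ compositions $f\circ h$ with $f,h\in\Phi$, whose ratios again add up to $1$. But two of these compositions coincide:
$$
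T_4\circ(T_3\circ T_2)(x)=\frac{5-x}{24}=(T_3\circ T_2)\circ T_4(x).
$$
Omitting one of them, we see that the Lebesgue outer measure $\mu(E)$, which is finite, satisfies $\mu(E)\le\frac{23}{24}\mu(E)$. Hence $\mu(E)=0$.
\end{proof}

\begin{remark}
The explicit gaps of \cite[Theorem 2.3]{BFS} are no longer needed for Theorem~\ref{thm:main}, but they too can be read off from \eqref{eq:cover}. The maps $T_4$, $T_3\circ T_2$, $T_3$ and $T_2\circ T_2$ send $[\frac16,\frac13]$ onto $[\frac16,\frac5{24}]$, $[\frac7{36},\frac29]$, $[\frac29,\frac5{18}]$ and $[\frac7{24},\frac13]$, respectively. So $E$ misses $H=(\frac5{18},\frac7{24})$. Only the last image reaches above $\frac5{18}$, so by induction $E$ misses $T_2^{2n}(H)$ for all $n\ge0$. Only the first reaches below $\frac7{36}$, so $E$, and hence $\mathcal L$, misses
$$
T_4\circ T_2^{2n}(H)=\left(\frac16+\frac1{96\cdot4^n},\ \frac16+\frac1{72\cdot4^n}\right).
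$$
These intervals contain those of \cite{BFS}, which have $93$ and $84$ in place of $96$ and $72$.
\end{remark}

\end{document}
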